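\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\FIXP}{\ensuremath{\mathsf{FIXP}}}
\newcommand{\FIXPA}{\ensuremath{\mathsf{FIXP}_a}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\lev}{\mathrm{lev}}

\begin{document}

\title{The complexity of approximating a Hylland--Zeckhauser equilibrium\\
for a matching market with three utility values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hylland--Zeckhauser (HZ) mechanism assigns $n$ goods to $n$ agents by a
lottery whose odds come from a market equilibrium. When utilities take two
values, an equilibrium can be computed in polynomial time. Vazirani and
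Yannakakis, and later Chen, Chen, Peng and Yannakakis, raised the case of three
values, and in particular the values $\{0,\frac12,1\}$.

We prove that, for every fixed set of three or more utility values,
approximating an actual equilibrium is $\FIXPA$-complete. Hardness holds at the
coarsest precision that is not trivial: it is $\FIXPA$-complete to come within
$\ell_\infty$-distance less than $1/2$ of an equilibrium allocation. It is also
$\FIXPA$-complete to find even one assignment that the mechanism could output
with positive probability.

For general rational utilities, Liu, Tao and Yan recently proved that exact
computation is $\FIXP$-complete, which implies $\FIXPA$-hardness when the
precision is given in binary. We strengthen this consequence to the best
possible number of utility values and the best possible distance. The proof
turns a method for placing equilibrium refinements in $\FIXPA$, based on a doubly
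exponentially small parameter, into a method for proving lower bounds.
\end{abstract}

\section{Introduction}

In a {\em one-sided matching market}, each of $n$ agents must receive one of $n$
goods, and no money may change hands. Hylland and Zeckhauser \cite{HZ79}
proposed to give every agent one unit of artificial currency and to sell
probability shares in the goods. At equilibrium prices, each agent buys her
favorite affordable lottery and every good is exactly sold out. The resulting
doubly stochastic matrix is Pareto optimal and envy-free. The mechanism then
draws an assignment with these marginal probabilities.

Agents often report their utilities on a short scale, such as ``no'',
``maybe'', ``yes''. This paper determines how the complexity of running the
mechanism depends on the scale. Two kinds of approximation must be kept apart.
An {\em almost equilibrium} satisfies the equilibrium conditions up to a small
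error, and need not be close to any actual equilibrium. By {\em approximating an
equilibrium} we mean finding a point close to an actual one. Etessami and
Yannakakis \cite{EY10} introduced the class $\FIXPA$ for problems of the second
kind, and showed that approximating a Nash equilibrium of a 3-player game is
complete for it.

\medskip
\noindent{\bf Related work.}
HZ equilibria can be computed in polynomial time when the number of agents or of
goods is fixed \cite{AJT17}. Vazirani and Yannakakis \cite{VY25} gave a
polynomial time algorithm for two utility values. They also showed that
equilibria can be irrational, placed exact computation in $\FIXP$, and singled
out the values $\{0,\frac12,1\}$ as the next case to understand. Chen, Chen,
Peng and Yannakakis \cite{CCPY22} proved that finding an almost equilibrium is
$\PPAD$-complete when each agent uses at most four values, and left three values
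open.

Further hardness results for almost equilibria are due to Braverman, Liu, Xue
and Zhou \cite{BLXZ26}, and to Panageas, Shein, Taherijam and Vazirani
\cite{PSTV26}, who study the boundary of tractability in HZ models. We claim no
novelty for $\PPAD$-hardness as such. Almost equilibria can be found in $\PPAD$
\cite{VY25}, so their hardness cannot yield $\FIXPA$-hardness unless the two
classes coincide.

The closest result to ours is by Liu, Tao and Yan \cite{LTY26}. They prove that
computing an exact HZ equilibrium of a market with rational utilities is
$\FIXP$-complete, under separable linear reductions. It follows that
approximating an equilibrium within $\delta$ is $\FIXPA$-complete, for general
utilities and for $\delta$ given in binary.

\medskip
\noindent{\bf Our results.}
Fix any three distinct rational numbers, and consider markets in which every
utility is one of them. We show that the following problems are
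$\FIXPA$-complete.
\begin{enumerate}
\item Computing a matrix at $\ell_\infty$-distance less than $1/2$ from an
equilibrium allocation. (Theorem~\ref{thm:main}, Part 1.) The matrix with all
entries $1/2$ is always within distance $1/2$, so this cannot be improved.
\item Computing an assignment that lies in the support of an equilibrium
allocation. (Theorem~\ref{thm:main}, Part 2.)
\item Computing a vector within a fixed constant distance of an equilibrium
price vector. (Theorem~\ref{thm:main}, Part 3.)
\end{enumerate}
With the algorithm of \cite{VY25}, this classifies the approximation problem for
every set of utility values (Corollary~\ref{cor:dich}). By \cite{EY10}, the
square-root sum problem and $\mathsf{PosSLP}$, neither of which is known to be in
$\mathsf{NP}$, reduce to each of the three problems. The upper bounds follow
easily from \cite{VY25}; our contribution is the hardness. We do not prove that
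{\em exact} computation with three values is $\FIXP$-hard.

\medskip
\noindent{\bf Outline of proof ideas.}
We start from the method by which Etessami \cite{Ete14}, building on
\cite{EHMS14}, places perfect and quasi-perfect equilibria of extensive form
games in $\FIXPA$. One solves a problem that is wrong by a parameter $\epsilon$.
Quantifier elimination shows that a doubly exponentially small $\epsilon$ puts
every solution near a correct one. Repeated squaring produces such an $\epsilon$
with polynomially many gates.

We apply this method inside a market. With three utility values we do not know
how to build exact arithmetic gates. In Section~\ref{sec:market} we build
gadgets whose demands have a useful Taylor expansion, to second order, around one
reference price. They act as gates whose relative error shrinks with the size of
their inputs. In Section~\ref{sec:main} the market squares a small price
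deviation $k$ times, and solves a fixed point problem using the result as its
unit of measurement. At that scale the errors are doubly exponentially small, so
by Section~\ref{sec:circuits} the market's answer is near an exact fixed point.
Then $k$ rounds of square roots bring the bits of the answer back to constant
size.

The main obstacle is that the estimates are circular. The gates are accurate
only if the signals are small, and the signals are small only if the gates are
accurate. Moreover, every gate disturbs the prices that it reads.
Lemma~\ref{lem:small} breaks the circle by a maximum principle that treats all
scales at once.

Several ingredients have precedents. The principle that ``almost'' implies
``near'' is Anderson's \cite{And86}, and Batziou, Hansen and H{\o}gh \cite{BHH21}
use a quantitative form of it in a reduction to consensus halving. Chains of
squares and square roots appear in the $\mathsf{PosSLP}$-hardness proof of
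\cite{EY10}. Replacing multiplication by curvature at a tiny scale is a technique
from $\exists\mathbb R$-hardness proofs \cite{AMS20,MS21}. Linearizing HZ demands,
and combining agents so that unwanted terms cancel, is done in \cite{CCPY22}.

\section{Definitions and Background}\label{sec:background}

We write $t^+=\max(t,0)$. We write $T_{[a,b]}(t)$ for the point of $[a,b]$
nearest to $t$, and $T=T_{[0,1]}$.

\medskip
\noindent{\bf Markets.}
A {\em market} has $n$ agents, $n$ goods, and rational utilities $u_{ij}$. A
{\em bundle} is a probability distribution on the goods. An {\em equilibrium}
consists of a doubly stochastic matrix $x$, the {\em allocation}, and prices
$p\geq0$ with $\min_jp_j=0$, such that for each agent $i$:
\begin{itemize}
\item the bundle $x_i$ maximizes $\sum_ju_{ij}x_{ij}$ among bundles of cost
$\sum_jp_jx_{ij}\leq1$, and
\item $x_i$ has least cost among these maximizers.
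\end{itemize}
The second condition is part of the original definition, and ensures Pareto
optimality.

\begin{proposition}[\cite{HZ79,VY25}]\label{prop:exist}
Every market has an equilibrium, and computing one is in $\FIXP$.
\end{proposition}

An increasing affine map applied to the utilities does not change the
equilibria. So any three values can be taken to be $\{0,\theta,1\}$ with
$0<\theta<1$. We fix a rational $\theta$ and put $r=1/\theta$. {\em All constants
hidden in $O(\cdot)$ depend on $\theta$ only.}

A good with {\em supply} $S$ stands for $S$ goods that all agents value
identically. An agent {\em values} a good if her utility for it is positive.
Utilities that we do not mention are $0$. We equalize the numbers of agents and
goods by adding goods that nobody values, or agents who value nothing.

\begin{lemma}\label{lem:demand}
In an equilibrium, no agent buys a good if a cheaper good gives her at least the
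same utility. Hence identical goods have equal prices, and a good with positive
price is bought only by agents who value it. Let $P$ and $p$ be the least prices
of an agent's {\em top} goods (utility $1$) and {\em middle} goods (utility
$\theta$), with $p=\infty$ if she has no middle good.
\begin{enumerate}
\item If $P\leq1$, she buys one unit of top goods.
\item If $1<P<rp$, she buys $1/P$ units of top goods and no middle goods.
\item If $P>\max(1,rp)$ and $p<1$, she buys $(1-p)/(P-p)$ units of top goods,
and the rest of her unit consists of middle goods.
\item If $P>rp$ and $p\geq1$, she buys no top goods.
\item If $P=rp>1$, she spends her whole budget on top and middle goods.
\end{enumerate}
\end{lemma}
\begin{proof}
Switching to a cheaper good that is no worse would contradict one of the two
equilibrium conditions. The next two statements follow because every good is
sold and some good is free. Item 1 is clear. In items 2, 4 and 5, utility is at
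most cost times $\max(1/P,\theta/p)$. This bound is attained at cost $1$, by
filling up with a free good, and equality forces the stated behavior. In item 3,
the line through $(p,\theta)$ and $(P,1)$ is increasing and passes strictly above
the origin. Its height at price $1$ bounds her utility, and only the stated
bundle attains that height.
\end{proof}

\noindent{\bf The classes $\FIXP$ and $\FIXPA$.}
The class $\FIXP$ consists of the search problems that reduce, by coordinatewise
affine maps, to finding a fixed point of an algebraic circuit mapping a polytope
to itself. The class $\FIXPA$ consists of the discrete search problems that reduce
in polynomial time to finding a point within distance $\delta$ of such a fixed
point, with $\delta$ given in binary \cite{EY10}.

A {\em generalized circuit} has variables $\xi_1,\dots,\xi_m\in[0,1]$. For each
$i$ it has one equation, of one of the forms
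\[
\xi_i=1-\xi_a,\qquad \xi_i=T(\xi_a+\xi_b),\qquad \xi_i=\xi_a^2 .
\]
Cyclic dependencies are allowed. A solution exists by Brouwer's theorem.

\begin{proposition}[\cite{FGHLP23}]\label{prop:gc}
Computing an exact solution of a generalized circuit is $\FIXP$-complete under
separable linear reductions. Hence finding a point within a given distance
$\delta$ of an exact solution is $\FIXPA$-complete.
\end{proposition}

We also use the following special case of the bounds for quantifier elimination
over the reals.

\begin{proposition}[{\cite[Chapter 14]{BPR06}}]\label{prop:qe}
There is a polynomial $q$ with the following property. Consider a prenex formula
with one free variable, two blocks of quantifiers, and $N$ quantified variables.
Suppose its atoms are sign conditions on integer polynomials of degree at most $2$
with coefficients in $[-100,100]$. Then it is equivalent to a quantifier-free
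formula whose polynomials have integer coefficients of at most $2^{q(N)}$ bits.
\end{proposition}

\section{Rounding a solution of a generalized circuit is $\FIXPA$-hard}
\label{sec:circuits}

Call a string in $\{0,1\}^m$ a {\em rounding} of a generalized circuit if, for
some exact solution $\xi^*$, it agrees with $\xi^*$ in every coordinate where
$\xi_i^*\in\{0,1\}$.

Our markets will use square roots in place of the squaring equations. Define a
continuous map $F:\mathbb R^m\to[0,1]^m$ by letting $F_i(\xi)$ be
\begin{equation}\label{eq:F}
T(1-\xi_a),\qquad T(\xi_a+\xi_b),\qquad\text{or}\qquad
T\Big(\xi_i+\xi_a-\sqrt{\xi_i^+}\Big),
\end{equation}
according to the form of the $i$th equation. The fixed points of $F$ are exactly
the solutions of the circuit. To check the third form, put
$d=\xi_a-\sqrt{\xi_i}$ at a fixed point. If $d>0$ then $\xi_i=1$, and if $d<0$
then $\xi_i=0$. Both are impossible because $\xi_a\in[0,1]$, so $d=0$.

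\begin{theorem}\label{thm:round}
\mbox{}
\begin{enumerate}
\item Finding a rounding is $\FIXPA$-hard, even if every variable occurs at most
twice on right-hand sides.
\item There is a polynomial $k=k(m)$ such that every $\xi\in\mathbb R^m$ with
$\|\xi-F(\xi)\|_\infty\leq100^{-2^k}$ is within $\ell_\infty$-distance $1/10$ of
an exact solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(1.) We reduce from Proposition~\ref{prop:gc}, by writing each variable in Gray
code. Choose $K$ with $3\cdot2^{-K}<\delta$. For each variable $z_0$ of the given
circuit, and for $0\leq l<K$, add variables
\[
z_{l+1}=1-|2z_l-1|,\qquad a_l=T\big(2^K(2z_l-1)^+\big).
\]
This takes polynomially many equations of the allowed forms, because
$(1-2z)^+=1-T(z+z)$ and $(2z-1)^+=1-T((1-z)+(1-z))$, and $a_l$ needs $K$
truncated doublings. Copy variables by trees of double complements, so that each
occurs at most twice. None of this changes the solutions in the original
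variables.

Take a rounding and a corresponding exact solution. Let $\varsigma_l=1$ if the
bit for $a_l$ is $1$, and $\varsigma_l=-1$ otherwise. Then
$2z_l-1=\varsigma_l|2z_l-1|$ unless $0<2z_l-1<2^{-K}$. So in all cases
\[
\Big|z_l-\tfrac12-\tfrac12\varsigma_l(1-z_{l+1})\Big|\leq2^{-K}.
\]
Put $z'_K=0$ and $z'_l=\frac12+\frac12\varsigma_l(1-z'_{l+1})$. Then
$|z_l-z_l'|\leq\frac12|z_{l+1}-z'_{l+1}|+2^{-K}$, and therefore
$|z_0-z'_0|\leq3\cdot2^{-K}$.

(2.) We follow the argument of \cite{EHMS14,Ete14}. Let $\Phi(\epsilon)$ say that
for every $\xi$ with $\|\xi-F(\xi)\|_\infty\leq\epsilon$ there is a solution
$\xi^*$ with $\|\xi-\xi^*\|_\infty\leq1/10$. This holds for all small
$\epsilon>0$. Otherwise a bounded sequence of counterexamples with
$\epsilon\to0$ would accumulate at a fixed point of $F$.

Introduce universally quantified variables for the roots $\sqrt{\xi_i^+}$, and
express truncations by case distinctions. Then $\Phi$ has the form required in
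Proposition~\ref{prop:qe}, with $N=3m$. So $\Phi$ is a Boolean combination of
sign conditions on univariate integer polynomials whose coefficients have at most
$\tau=2^{q(3m)}$ bits. By Cauchy's bound, a nonzero polynomial of this kind has no
root in $(0,2^{-\tau-1}]$. Hence $\Phi$ is true on that whole interval, and
$k=q(3m)+1$ suffices.
\end{proof}

\section{Markets with three utility values simulate smooth networks}
\label{sec:market}

Put $c=(1+\theta)/2$, so that $c<1<rc$. We measure a price $p$ by the increasing
function
\[
y(p)=\frac1c-\frac1p,\qquad y(0)=-\infty .
\]

A {\em network} is a finite set of nodes together with directed {\em links}
$u\to v$ between distinct nodes. Each link has a weight $w>0$. Each node $v$ has a
{\em slope} $\lambda_v\geq0$, a {\em kink} $\kappa_v\in\{0,1\}$, and a {\em bias}
$\beta_v$. Some nodes are marked as {\em probed}. Let $W_v$ be $\lambda_v$ plus
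the total weight of the links that enter or leave $v$.

\begin{theorem}\label{thm:network}
There are positive rationals $\eta_0<1$ and $B$, and analytic functions
$\varphi,\psi,\chi$ of arguments in $[-\eta_0,\eta_0]$, with rational Taylor
coefficients at the origin and with
\begin{equation}\label{eq:jets}
\varphi(s,t)=-s+O(s^2+t^2),\quad
\psi(s,t)=-Bt^2+O(s^2+|st|+|t|^3),\quad
\chi(t)=O(t^2),
\end{equation}
such that the following holds.

Fix rationals $0<\beta\leq\eta\leq\eta_0$ and a positive integer $\Lambda_0$. Take
a network whose weights, slopes and biases are integer multiples of
$1/\Lambda_0$, given in unary. In polynomial time we can construct a market with
utilities in $\{0,\theta,1\}$, and with a good $v$ for each node $v$, such that in
every equilibrium the numbers $y_v=y(p_v)$ satisfy $|y_v|<\eta$ and
\begin{equation}\label{eq:row}
\lambda_vy_v+\kappa_vy_v^++f_v=\beta_v+\sum_{u\to v}w\,\varphi(y_u,y_v)
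+\sum_{v\to u}w\,\psi(y_v,y_u)+g_v\chi(y_v)+\nu_v .
\end{equation}
Here $w$ is the weight of the link being summed over, and:
\begin{enumerate}
\item $g_v=O(W_v)$ is a rational determined by $\lambda_v$ and the weights of the
links into and out of $v$;
\item $f_vy_v\geq0$, and $f_v=0$ if $|y_v|\leq\eta/2$;
\item $|\nu_v|\leq\beta^2$, and $\nu_v=0$ unless $v$ is probed.
\end{enumerate}
Moreover, for each probed node $v$, a designated entry of the allocation equals $0$
if $y_v\leq0.3\beta$, and equals $1$ if $y_v\geq0.5\beta$.
\end{theorem}

Thus a link affects its head to first order, and the head affects the tail only to
second order. The term $f_v$ is the force that keeps $y_v$ inside $(-\eta,\eta)$.

The proof uses three gadgets. Let $\ell(p)=(1-p)/((r-1)p)$. Since $rc>1$, we have
$\ell(c)<1/(rc)$. Fix a rational $\sigma$ strictly between these two numbers. Fix
$\eta_0$ so small that $I=\{p:|y(p)|\leq\eta_0\}$ is a compact subinterval of
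$(\theta,1)$ and
\begin{equation}\label{eq:sigma}
\ell(p)<\sigma<\frac1{rp}<1\qquad\text{for all }p\in I .
\end{equation}
Each gadget consists of new agents and of {\em private} goods, which no agent
outside the gadget values. An agent of {\em type} $(G;G')$ has utility $\theta$
for $G$ and utility $1$ for $G'$.

\medskip
\noindent{\bf The ramp gadget.}
Its parameters are rational prices $p_-<p_+$ in $I$ and a positive integer $M$.
Put $y_\pm=y(p_\pm)$. We require $\sigma M$,
\[
N=M(y_+-y_-)\qquad\text{and}\qquad S=M(1/p_--r\sigma)
\]
to be integers. By (\ref{eq:sigma}), $S-N=M(1/p_+-r\sigma)>0$. The private goods
are a good $K$ with supply $\sigma M$, and a set $H$ of $S$ single goods. There are
$M$ {\em regulators} of type $(H;K)$. There are also $N$ {\em switchers}. Each
switcher has utility $1$ for the node good $v$ and for one member of $H$, her
{\em own} good. Different switchers have different own goods.

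\begin{lemma}\label{lem:ramp}
In every equilibrium, whatever the price of $v$, the switchers buy
$M(y_+-T_{[y_-,y_+]}(y_v))$ units of $v$ in total. The rest of their $N$ units
consists of their own goods.
\end{lemma}
\begin{proof}
Let $P$ be the price of $K$, and let $\pi$ be the least price in $H$. We have
$P>1$, since otherwise the regulators would demand $M>\sigma M$ units of $K$.

If $P<r\pi$, then $\pi>0$ and only switchers buy from $H$, contradicting $N<S$. If
$P>r\pi$, then item 3 of Lemma~\ref{lem:demand} applies to the regulators, because
they must buy $K$. Each of them buys $\sigma$ units of $K$ and $1-\sigma$ units
from $H$. But $\sigma>\ell(p_-)$ is equivalent to $M(1-\sigma)>S$, a
contradiction. So $P=r\pi$.

Let $Q\in[0,N]$ be the amount of $H$ bought by switchers. The regulators spend all
their money on $K$ and on the rest of $H$, which they buy at price $\pi$. Thus
$M=\pi(S-Q+r\sigma M)=\pi(M/p_--Q)$, that is,
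\[
y(\pi)=y_-+Q/M\in[y_-,y_+].
\]
In particular $\pi<1$. A member of $H$ with price above $\pi$ must be bought in full
by the switcher who owns it. Every other switcher has a top good of price $\pi$.
So each switcher buys a full unit of top goods. If $p_v>\pi$ then $Q=N$, and if
$p_v<\pi$ then $Q=0$. In these two cases, and also when $p_v=\pi$, we get
$y(\pi)=T_{[y_-,y_+]}(y_v)$. The demand for $v$ is $N-Q$, as claimed.
\end{proof}

A ramp has a demand that falls with the price. The next gadget has a demand that
rises.

\begin{lemma}[Giffen gadget]\label{lem:giffen}
There is a fixed gadget whose demand for $v$, in every equilibrium with $p_v\in I$,
is a fixed analytic function of $y_v$. This function has rational Taylor
coefficients at $0$, and its derivative there is positive.
\end{lemma}
\begin{proof}
Take a private good $K$, $n_1$ agents of type $(v;K)$, and $n_2$ agents who value
only $K$, with utility $1$. Let $K$ have supply $S=n_1(1-c)/(r-c)+n_2/r$. Choose
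$n_1,n_2$ so that $S$ is an integer and $n_2/S>r\max I$. This is possible because
$n_2/S\to r$ as $n_2/n_1\to\infty$.

Write $p=p_v$, and let $P$ be the price of $K$. Since $n_2>S$, we have $P>1$. Then
$n_2/P\leq S$, so $P>rp$. By Lemma~\ref{lem:demand},
\[
n_1\frac{1-p}{P-p}+\frac{n_2}{P}=S .
\]
For $P>1$ the left side has negative partial derivatives in both $p$ and $P$. As
$P$ grows, it falls from $n_1+n_2$ to $0$. So the equation defines $P$ as an
analytic function of $p$, with $P(c)=r$ and $P'(c)<0$. Implicit differentiation
gives rational Taylor coefficients. The demand for $v$ is $n_1-S+n_2/P$.
\end{proof}

The last gadget joins two node goods. Put $L=r^2$ and $R(p,q)=(1-p)/(Lq-p)$.

\begin{lemma}[Edge gadget]\label{lem:edge}
There is a fixed gadget $E(u,v)$, with rational constants $C_0,C_1$, such that in
every equilibrium with $p_u,p_v\in I$ its demand is
\[
1-R(p_u,p_v)\ \text{ for }u,\qquad\text{and}\qquad
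C_0-C_1y_v+L\,R(p_u,p_v)\ \text{ for }v .
\]
\end{lemma}
\begin{proof}
Take $n_1$ agents of type $(v;K_1)$, $n_2$ agents of type $(K_1;K_2)$, and one agent
of type $(u;K_2)$. The private goods $K_1,K_2$ have supplies $\sigma n_1$ and $2$;
let their prices be $P_1,P_2$. Choose $n_2>2L$. Then choose $n_1$ so that
$\sigma n_1$ is an integer and $n_1(\sigma-\ell(p))>n_2$ for all $p\in I$.

If $P_1<rp_v$, each agent of the first group demands more than $1/(rp_v)>\sigma$
units of $K_1$, which is too much. If $P_1>rp_v$, each demands less than
$\ell(p_v)$, and the second group cannot buy the remainder. So $P_1=rp_v>1$.

If $P_2<rP_1$, the second group demands at least $n_2/L>2$ units of $K_2$. If
$P_2>rP_1$, it demands none, and the last agent cannot buy both units. So
$P_2=Lp_v$.

Since $rp_v>1>p_u$, we have $P_2>rp_u$. Hence the last agent buys $R=R(p_u,p_v)$
units of $K_2$ and $1-R$ units of $u$. The other agents spend all their money on
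$v$, $K_1$ and $K_2$. If they buy $Q$ units of $v$, then
\[
n_1+n_2=p_v\big(Q+r\sigma n_1+L(2-R)\big).
\]
Solving for $Q$ and using $1/p_v=1/c-y_v$ gives the claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:network}.}
We first allow rational numbers of copies of gadgets, and clear denominators
afterwards.

{\em Links.} Put $a=1-c$, $b=Lc-1$ and $d=a+b$. Then $0<a<b$, because
$b-a=(r^2+1)c-2>r+1/r-2>0$. At the point $(c,c)$,
\[
R_p=-\frac b{d^2},\qquad R_q=-\frac{La}{d^2},\qquad
R_{pp}=-\frac{2b}{d^3},\qquad R_{qq}=\frac{2L^2a}{d^3}.
\]
Combine $b$ copies of $E(u,v)$ with $a$ copies of $E(v,u)$. Apart from a constant
and a multiple of the good's own coordinate $y$, the demands are
\[
bL\,R(p_u,p_v)-a\,R(p_v,p_u)\ \text{ for }v,\qquad
-b\,R(p_u,p_v)+aL\,R(p_v,p_u)\ \text{ for }u .
\]
At $(c,c)$, the first expression has $p_u$-derivative $-L(b^2-a^2)/d^2<0$. The
second has $p_v$-derivative $(abL-abL)/d^2=0$, and second $p_v$-derivative
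$-2abL(L+1)/d^3<0$.

Pass to the coordinates $y$, noting that $dp/dy=c^2$ at $0$. Scale the combination
so that the coefficient of $y_u$ in the demand for $v$ is $-1$. From each of the two
demands remove the constant term, and the term linear in the good's own
coordinate. Call the results $\varphi(y_u,y_v)$ and $\psi(y_u,y_v)$. They satisfy
(\ref{eq:jets}) for some rational $B>0$. For a link $u\to v$ of weight $w$, use $w$
copies of this combination.

{\em Slopes and kinks.} The linear terms just removed at a node $v$ add up to
$O(W_v)$ times $y_v$. We correct this coefficient to $-\lambda_v$. To lower it, use a
ramp with $[y_-,y_+]=[-\eta_0,\eta_0]$, whose demand is affine in $y_v$. To raise it,
use $g_v=O(W_v)$ Giffen gadgets. Let $\chi$ be the demand of the Giffen gadget minus
its constant and linear terms. If $\kappa_v=1$, add a ramp with
$[y_-,y_+]=[0,\eta_0]$ and $M=1$. It contributes $-y_v^+$ plus a constant.

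Now multiply all numbers of copies, and the parameters $M$ of the ramps, by a fixed
integer $\Lambda\geq\beta^{-2}$. Choose $\Lambda$ so that all counts, all demands at
$y=0$, and all the numbers $\Lambda\beta_v$ become integers. One $\Lambda$ works for
every network, because all these quantities are integer combinations of finitely
many fixed rationals.

{\em Probes.} Fix $M\geq10/\beta$ such that $M$, $\sigma M$, $r\sigma M$ and $M/c$ are
integers. Let $y_-$ be a multiple of $1/M$ in $[0.3\beta,0.4\beta]$, and let
$y_+=y_-+1/M$. Attach one such ramp to each probed node. It has a single switcher.
By Lemma~\ref{lem:ramp}, her share of her own good is the required entry of the
allocation.

{\em Confinement.} Let $S^0_v$ be the demand for $v$ at $y=0$ of all gadgets so far,
minus $\Lambda\beta_v$. Let $G_v$ be the number of their agents who value $v$. Attach
two more ramps, with ranges $[-\eta,-\eta/2]$ and $[\eta/2,\eta]$. Each has $N_v$
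switchers, where $N_v>G_v+|S^0_v|$ is polynomially bounded and suitably divisible.
Give $v$ the supply $S_v^0+N_v$. This completes the market.

Consider an equilibrium. If $y_v\leq-\eta$, the last two ramps demand $2N_v$ units,
which exceeds the supply. If $y_v\geq\eta$, they demand nothing, so at most $G_v$
units are sold, which is less than the supply. Hence $|y_v|<\eta$ for every $v$, and
Lemmas~\ref{lem:giffen} and~\ref{lem:edge} apply.

Let $\Lambda f_v$ be $N_v$ minus the demand of the last two ramps. For a probed node,
let $\Lambda\nu_v$ be the probe's demand for $v$ minus $1$. These quantities have the
stated properties. The condition that good $v$ is exactly sold out, divided by
$\Lambda$, is (\ref{eq:row}). \qed

\section{Approximating an HZ equilibrium is $\FIXPA$-complete}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix a rational $\theta\in(0,1)$. There is a constant $\delta_0>0$ such that the
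following problems are $\FIXPA$-complete for markets with utilities in
$\{0,\theta,1\}$.
\begin{enumerate}
\item Compute a rational matrix $x'$ with $\|x'-x\|_\infty<1/2$ for some
equilibrium $(x,p)$.
\item Compute a bijection $\mu$ from agents to goods such that, for some equilibrium
$(x,p)$, we have $x_{i,\mu(i)}>0$ for all $i$.
\item Compute a rational vector $p'$ with $\|p'-p\|_\infty<\delta_0$ for some
equilibrium $(x,p)$.
\end{enumerate}
\end{theorem}

Take a generalized circuit with $m$ variables, each occurring at most twice on
right-hand sides. Let $k$ be as in Theorem~\ref{thm:round}. We build a network, and
then prove three lemmas about the equilibria of the corresponding market. The
constants $\eta$ and $\beta$ will be fixed in that order, and the $O(\cdot)$ notation
does not depend on them.

\medskip
\noindent{\bf Gates.}
Each node $v$ has a {\em level} $\lev(v)\in\{0,\dots,k+1\}$. A node of level $j$ is
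meant to carry a signal of size roughly $\beta^{2^j}$. Kinks and biases are $0$ unless
stated otherwise. There are three kinds of gate. Each has an output node $v$ and an
{\em ideal output}.

\begin{itemize}
\item A {\em linear gate} has one or two inputs $u_i$ at the level of $v$, and links
$u_i\to v$ of weights $w_i$. We set $\lambda_v=1$. The ideal output is
$-\sum_iw_iy_{u_i}$.
\item A {\em square gate} has an input $u$ with $\lev(v)=\lev(u)+1$. It has one link
$v\to u$ of weight $1$, directed from the output to the input. We set $\lambda_v=B$.
The ideal output is $-y_u^2$.
\item A {\em root gate} has an input $u$ with $\lev(u)=\lev(v)+1$. It has two internal
nodes, $e$ at the level of $u$ and $z$ at the level of $v$. Its links are $u\to e$,
$e\to z$ and $z\to v$, of weights $w_*,1,1$, and no other link touches $e$ or $z$. We
set $\lambda_e=\lambda_*$, $\lambda_z=0$, $\kappa_z=1$ and $\lambda_v=1$. The ideal
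output is $\sqrt{(-y_u)^+}$.
\end{itemize}

To define $w_*$ and $\lambda_*$, consider equation (\ref{eq:row}) for $z$. Let
$Q(y_z,y_v)$ be the quadratic part of its right side, with $y_e$ set to $0$. This is a
fixed rational quadratic form that does not depend on $w_*$ or $\lambda_*$. Let
$\Gamma$ be $1$ plus the sum of the absolute values of its coefficients, and put
\[
\gamma=Q(1,-1),\qquad\lambda_*=\frac B{2\Gamma},\qquad
w_*=B+\lambda_*\gamma\geq\frac B2 .
\]

\noindent{\bf The network.}
There are {\em reference nodes} $h_0,\dots,h_k$, with $h_j$ at level $j$. Write
$t_j=-y_{h_j}$. The node $h_0$ has slope $m$ and bias $-m\beta$. The node $h_{j+1}$ is
the output of a square gate with input $h_j$, whose weight and slope are multiplied by
$m$. Ideally $t_j=\beta^{2^j}$.

For $1\leq i\leq m$ and $0\leq j\leq k$ there is a {\em register}, a node of level $j$
whose value we denote by $X_{i,j}$. The registers of level $0$ are probed. Each
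register is the output of a {\em module}, which is an acyclic circuit of $O(1)$ gates
whose inputs are registers and reference nodes. The module's ideal output is
$\Tr(A_{i,j},t_j)$, where
\[
\Tr(A,t)=\Lim\Big(\Lim\Big(\frac{A+\sqrt{A^2}}2,\,t\Big),\,t\Big),\qquad
\Lim(s,t)=\sqrt{(t^2-s^2)^+}.
\]
For $t\geq0$ we have $\Tr(A,t)=T_{[0,t]}(A)$. At level $k$, following the three forms
in (\ref{eq:F}), we let $A_{i,k}$ be
\[
t_k-X_{a,k},\qquad X_{a,k}+X_{b,k},\qquad\text{or}\qquad
X_{i,k}+X_{a,k}-\sqrt{(X_{i,k}t_k)^+}.
\]
At a level $j<k$ we let
\[
A_{i,j}=\sqrt{(4X_{i,j+1}-2t_{j+1})^+}.
\]
These expressions can be built from our gates, using only levels $j$ and $j+1$ for a
register of level $j$. Indeed, a linear gate changes signs, and
$4Xt=(X+t)^2-(X-t)^2$. We implement $\Lim(s,t_j)$ in the following specific way:
\begin{equation}\label{eq:lim}
q_1=-y_{h_j}^2,\qquad q_2=-s^2,\qquad q_3=-q_1,\qquad q_4=-q_2-q_3,\qquad
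\text{output }\sqrt{(-q_4)^+}.
\end{equation}

There are only four kinds of module. A reference node is read by $O(m)$ gates, and every
other node by $O(1)$ gates. Hence $W_v=O(\lambda_v)$ at each reference node and each gate
output. The network has polynomial size, and once $\eta$ and $\beta$ are fixed,
Theorem~\ref{thm:network} applies to it.

\medskip
\noindent{\bf Normalization.}
Fix an equilibrium of the market. Let $\rho$ be the least number such that
$\rho\geq\beta$ and
\[
|y_v|\leq\rho^{2^{\lev(v)}}\quad\text{for all nodes }v .
\]
Then $\rho<1$, although at this point $\rho$ might be very close to $1$. Put
\[
s_j=\rho^{2^j},\qquad\hat y_v=y_v/s_{\lev(v)}\in[-1,1],\qquad
\zeta_j=\min(\sqrt\eta,s_j).
\]
Since $s_{j+1}=s_j^2$, the ideal outputs are given by the same formulas in the normalized
values. Nodes of level $j$ have $|y_v|\leq\zeta_j$, and nodes of level $j+1$ have
$|y_v|\leq\zeta_j^2$. Also $\zeta_{j+1}\leq\zeta_j$ and $\beta\leq\zeta_0$.

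\begin{lemma}\label{lem:gates}
Let $\eta$ be sufficiently small. Consider a gate with output $v$, and let $j$ be the
lowest level of its nodes and inputs. Let $y^\circ$ be its ideal output, evaluated at the
actual normalized values of its inputs. Regard $h_0$ as a linear gate with $j=0$ and
$y^\circ=-\beta/\rho$.
\begin{enumerate}
\item For a linear or square gate, $\hat y_v$ is within $O(\zeta_j)$ of the segment
between $0$ and $y^\circ$.
\item For a root gate, $|\hat y_z|$ and $|\hat y_v|$ are $O(y^\circ+\sqrt{\zeta_j})$, and
$|\hat y_e|=O(|\hat y_u|+\zeta_j)$.
\item Suppose that every node has $|y|\leq\eta/2$. Then $|\hat y_v-y^\circ|$ is
$O(\zeta_j)$ for a linear or square gate, and $O(\sqrt{\zeta_j})$ for a root gate.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound the disturbance caused by reading a node. Let $v$ be $h_0$ or a gate output,
of level $l$. A linear or root gate that reads $v$ adds to the equation of $v$ a term
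$w\psi(y_v,y_{v'})$ with $v'$ of level $l$. A square gate that reads $v$ adds a term
$w\varphi(y_{v'},y_v)$ with $v'$ of level $l+1$. By (\ref{eq:jets}), each such term is
$O(w\zeta_l^2)$. Together with $g_v\chi(y_v)$ and $\nu_v$, they amount to
$O(\lambda_v\zeta_l^2)$.

For a linear gate, (\ref{eq:row}) therefore gives
\[
y_v+f_v=-\sum_iw_iy_{u_i}+O(\zeta_j^2).
\]
For $h_0$ it gives $y_v+f_v/m=-\beta+O(\zeta_0^2)$. For a square gate it gives
\[
y_v+f_v/\lambda_v=-y_u^2+O(\zeta_j^3+\zeta_{j+1}^2).
\]
Divide by $s_{\lev(v)}$. In each case the error becomes $O(\zeta_j)$. Since $f_v$ is zero or
has the sign of $y_v$, the number $y_v$ lies between $0$ and the right side. This proves
Part 1. Setting $f_v=0$ proves Part 3 for these gates.

Now consider a root gate, and write $\zeta=\zeta_j$. We have $|y_u|,|y_e|\leq\zeta^2$ and
$|y_z|,|y_v|\leq\zeta$. The equations for $e$, $z$ and $v$ read
\begin{align}
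\lambda_*y_e+f_e&=-w_*y_u-By_z^2+O(\zeta^3),\label{eq:e}\\
y_z^++f_z&=-y_e+Q(y_z,y_v)+O(\zeta^3),\label{eq:z}\\
y_v+f_v&=-y_z+O(\zeta^2).\label{eq:v}
\end{align}
By (\ref{eq:v}), $|y_v|\leq|y_z|+O(\zeta^2)$. Hence
$|Q(y_z,y_v)|\leq\Gamma y_z^2+O(\zeta^3)$.

If $y_z>0$, then $f_z\geq0$, and (\ref{eq:z}) gives $y_z=O(\zeta^2)$. If $y_z\leq0$, then
$f_z\leq0$, and (\ref{eq:z}) gives
\[
y_e\geq-\Gamma y_z^2-O(\zeta^3).
\]
The right side is $-O(\eta^{3/2})$, which exceeds $-\eta/2$ for small $\eta$. So $f_e\geq0$.
Substituting in (\ref{eq:e}) and using $\lambda_*\Gamma=B/2$, we obtain
$\frac B2y_z^2\leq-w_*y_u+O(\zeta^3)$. In both cases, then,
\[
y_z^2=O\big((-y_u)^++\zeta^3\big).
\]
Equation (\ref{eq:e}) now gives $|y_e|=O(|y_u|+\zeta^3)$. Normalizing yields Part 2.

For Part 3, the terms $f$ vanish. By (\ref{eq:v}), $Q(y_z,y_v)=\gamma y_z^2+O(\zeta^3)$.
Eliminating $y_e$ from (\ref{eq:e}) and (\ref{eq:z}) gives
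\[
\lambda_*y_z^+=w_*(y_u+y_z^2)+O(\zeta^3).
\]
If $y_z\leq0$, this says that $y_z^2=-y_u+O(\zeta^3)$. If $y_z>0$, then $y_z=O(\zeta^2)$, and
the equation gives $(-y_u)^+=O(\zeta^3)$. In both cases
$-y_z=\sqrt{(-y_u)^+}+O(\zeta^{3/2})$. By (\ref{eq:v}), the same estimate holds for $y_v$.
Dividing by $s_j$ finishes the proof.
\end{proof}

The next lemma excludes equilibria in which large signals sustain one another around a cycle
of modules.

\begin{lemma}\label{lem:small}
There are constants $\eta>0$ and $D\geq1$, depending only on $\theta$, such that
$\rho\leq D\beta$ in every equilibrium, for every $\beta\leq\eta$.
\end{lemma}

\begin{proof}
Suppose that $\rho>D\beta$. By the minimality of $\rho$, some node has $|\hat y_v|=1$. Put
$\omega=1/D+\eta^{1/4}$. All error terms in Parts 1 and 2 of Lemma~\ref{lem:gates} are
$O(\omega)$. We show that every $|\hat y_v|$ is less than $1$ if $\omega$ is small.

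Write $\hat t_j=t_j/s_j$. By Part 1, there is a constant $C$ with
\[
|\hat t_0|\leq C\omega,\qquad|\hat t_{j+1}|\leq\hat t_j^{\,2}+C\omega .
\]
If $4C\omega\leq1$, induction gives $|\hat t_j|\leq2C\omega$ for all $j$.

Each register is the output of a copy of (\ref{eq:lim}). Whatever the value of $s$ is, Part 1
gives in turn
\[
\hat q_1\geq-O(\omega),\qquad\hat q_2\leq O(\omega),\qquad
\hat q_3\leq O(\omega),\qquad\hat q_4\geq-O(\omega).
\]
By Part 2, every register has normalized value $O(\sqrt\omega)$ in absolute value.

Every remaining node belongs to a module, and is separated from the registers and reference
nodes by $O(1)$ gates. Suppose the normalized inputs of a gate are at most
$\omega'\in[\omega,1]$ in absolute value. By Parts 1 and 2, the normalized values of its nodes
are $O(\sqrt{\omega'})$. So all nodes have $|\hat y_v|=O(\omega^{\alpha'})$ for a constant
$\alpha'>0$. For large $D$ and small $\eta$, this contradicts $|\hat y_v|=1$.
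\end{proof}

Fix such $\eta$ and $D$. We can now compare the errors with the actual reference values $t_j$.

\begin{lemma}\label{lem:accurate}
For a sufficiently small constant $\beta>0$, every equilibrium satisfies:
\begin{enumerate}
\item $0.9\beta\leq t_0\leq1.1\beta$, all $t_j$ are positive, and $t_{j+1}\geq0.9\,t_j^2$ for
$j<k$;
\item $\big|X_{i,j}-T_{[0,t_j]}(A_{i,j})\big|\leq100^{-2^j}\,t_j$ for all $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $D\beta\leq\eta/2$. By Lemma~\ref{lem:small}, all nodes have $|y_v|\leq\eta/2$, so Part 3
of Lemma~\ref{lem:gates} applies. Moreover $\zeta_j=s_j\leq(D\beta)^{2^j}$. Below, $C\geq1$
denotes a constant that depends only on $\theta$.

(1.) We have $|t_0-\beta|\leq C(D\beta)^2$, which is at most $0.1\beta$ for small $\beta$. We
also have $|t_{j+1}-t_j^2|\leq Cs_j^3$. We show by induction that
\begin{equation}\label{eq:lower}
t_j\geq2(\beta/4)^{2^j}.
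\end{equation}
This holds for $j=0$. If it holds for $j$, then
\[
Cs_j^3/t_j^2\leq C(16D^3\beta)^{2^j}\leq0.1,
\]
provided that $16D^3\beta\leq0.1/C$. So $t_{j+1}\geq0.9\,t_j^2$, which implies
(\ref{eq:lower}) for $j+1$.

(2.) Each gate in the module of $X_{i,j}$ has normalized error $O(\sqrt{s_j})$. The module is
acyclic and has $O(1)$ gates, and its normalized inputs lie in $[-1,1]$. On bounded sets, the
ideal output of each gate is H\"older continuous with exponent $1/2$. So the normalized error of
the whole module is at most $Cs_j^\alpha$, for a constant $\alpha>0$. Its absolute error is thus
at most $Cs_j^{1+\alpha}$. By (\ref{eq:lower}),
\[
\frac{Cs_j^{1+\alpha}}{t_j}\leq C\big(4D^{1+\alpha}\beta^\alpha\big)^{2^j}\leq100^{-2^j},
\]
provided that $4D^{1+\alpha}\beta^\alpha\leq1/(100C)$. None of the conditions on $\beta$ depends
on the circuit.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
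{\em Hardness.} We reduce from finding a rounding (Theorem~\ref{thm:round}, Part 1). Construct
the market above, with the constants $\eta$ and $\beta$ just fixed, and consider any equilibrium.
Put $\xi_i=X_{i,k}/t_k$. Then $T_{[0,t_k]}(A_{i,k})=t_kF_i(\xi)$, so Lemma~\ref{lem:accurate}
gives
\[
\|\xi-F(\xi)\|_\infty\leq100^{-2^k}.
\]
By Part 2 of Theorem~\ref{thm:round}, there is an exact solution $\xi^*$ with
$\|\xi-\xi^*\|_\infty\leq1/10$.

Suppose that $\xi^*_i=0$. Then $X_{i,k}\leq t_k/4$. Whenever $X_{i,j+1}\leq t_{j+1}/4$, we have
$A_{i,j}=0$, and so $X_{i,j}\leq0.01\,t_j$. By downward induction,
$X_{i,0}\leq t_0/4<0.3\beta$.

Suppose that $\xi^*_i=1$. Then $X_{i,k}\geq3t_k/4$. Whenever $X_{i,j+1}\geq3t_{j+1}/4$, we have
$A_{i,j}\geq\sqrt{t_{j+1}}\geq0.9\,t_j$, and so $X_{i,j}\geq0.89\,t_j$. By downward induction,
$X_{i,0}\geq3t_0/4>0.5\beta$.

By Theorem~\ref{thm:network}, the designated entry of the allocation for the $i$th probed register
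therefore equals $\xi^*_i$ whenever $\xi^*_i\in\{0,1\}$. We can read off a rounding in each of the
three problems. In Part 1, round the corresponding entries of $x'$ to the nearer of $0$ and $1$. In
Part 2, take the corresponding entries of the permutation matrix of $\mu$, which agrees with $x$
wherever $x$ is $0$ or $1$. In Part 3, let $2\delta_0$ be the difference between the prices with
coordinates $0.3\beta$ and $0.5\beta$. Then compare the approximate price of each probed register
with the midpoint of these two prices.

{\em Membership.} For Parts 1 and 3 this follows from Proposition~\ref{prop:exist}. For Part 2,
approximate an equilibrium allocation $x$ within $1/(3n^2)$, and keep the entries whose
approximation exceeds $1/(2n^2)$. All of them are positive in $x$. By the theorems of Birkhoff and
Carath\'eodory, $x$ is a convex combination of at most $n^2$ permutation matrices. One of these has
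coefficient at least $1/n^2$, so the entries kept contain a perfect matching. We can find one in
polynomial time. \qed

\begin{corollary}\label{cor:dich}
Fix a nonempty set $U$ of rational numbers. Consider the problem of approximating an equilibrium
within a given distance $\delta>0$, for markets with all utilities in $U$. This problem is solvable
in polynomial time if $|U|\leq2$, and is $\FIXPA$-complete otherwise.
\end{corollary}
\begin{proof}
The first case is due to \cite{VY25}. In the second case, apply Theorem~\ref{thm:main} to any three
elements of $U$, and use Proposition~\ref{prop:exist} for membership.
\end{proof}

\section{Conclusions}

With three utility values, the HZ mechanism is already as hard to run as a Nash equilibrium of a
3-player game is to approximate. This remains true if one asks only for a single possible outcome of
its lottery. The markets in our reduction also have no equilibria with short rational descriptions.
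In every equilibrium $0<t_k\leq(D\beta)^{2^k}$, so the price of $h_k$ is either irrational or needs
$2^{\Omega(k)}$ bits.

Two questions remain.
\begin{enumerate}
\item Is computing an {\em exact} equilibrium $\FIXP$-hard with utilities in $\{0,\frac12,1\}$? Our
gates have nonzero errors, so an answer would seem to need different gadgets.
\item Where else does the method apply? The analysis of the network in Section~\ref{sec:main} uses
nothing about markets beyond Theorem~\ref{thm:network}. Any equilibrium problem that can realize
equations (\ref{eq:row}), with the expansions (\ref{eq:jets}), is therefore $\FIXPA$-hard to
approximate within a constant distance.
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{AMS20} M.~Abrahamsen, T.~Miltzow, and N.~Seiferth.
Framework for $\exists\mathbb R$-completeness of two-dimensional packing problems.
In {\em Proc.\ FOCS}, 2020.

\bibitem{AJT17} S.~Alaei, P.~Jalaly Khalilabadi, and \'E.~Tardos.
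Computing equilibrium in matching markets. In {\em Proc.\ EC}, 2017.

\bibitem{And86} R.~M. Anderson. ``Almost'' implies ``near''.
{\em Trans.\ Amer.\ Math.\ Soc.}, 296:229--237, 1986.

\bibitem{BPR06} S.~Basu, R.~Pollack, and M.-F. Roy.
{\em Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{BHH21} E.~Batziou, K.~A. Hansen, and K.~H{\o}gh.
Strong approximate consensus halving and the Borsuk--Ulam theorem.
In {\em Proc.\ ICALP}, 2021. arXiv:2103.04452.

\bibitem{BLXZ26} M.~Braverman, J.~Liu, E.~Xue, and C.~Zhou.
Hardness of approximate Hylland--Zeckhauser equilibria. arXiv:2606.00951, 2026.

\bibitem{CCPY22} T.~Chen, X.~Chen, B.~Peng, and M.~Yannakakis.
Computational hardness of the Hylland--Zeckhauser scheme.
In {\em Proc.\ SODA}, 2022. arXiv:2107.05746.

\bibitem{Ete14} K.~Etessami.
The complexity of computing a (quasi-)perfect equilibrium for an $n$-player
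extensive form game of perfect recall. arXiv preprint, August 2014.

\bibitem{EHMS14} K.~Etessami, K.~A. Hansen, P.~B. Miltersen, and T.~B. S{\o}rensen.
The complexity of approximating a trembling hand perfect equilibrium of a
multi-player game in strategic form. In {\em Proc.\ SAGT}, 2014.

\bibitem{EY10} K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points.
{\em SIAM J. Comput.}, 39(6):2531--2597, 2010.

\bibitem{FGHLP23} A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, P.~Lazos, and D.~Po\c{c}as.
On the complexity of equilibrium computation in first-price auctions.
{\em SIAM J. Comput.}, 52(1):80--131, 2023.

\bibitem{HZ79} A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions.
{\em J. Political Economy}, 87(2):293--314, 1979.

\bibitem{LTY26} Z.~Liu, Y.~Tao, and Y.~Yan.
Settling the complexity of Hylland--Zeckhauser equilibria. arXiv:2606.06317, 2026.

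\bibitem{MS21} T.~Miltzow and R.~F. Schmiermann.
On classifying continuous constraint satisfaction problems. In {\em Proc.\ FOCS}, 2021.

\bibitem{PSTV26} I.~Panageas, A.~Shein, S.~Taherijam, and V.~V. Vazirani.
Exploring the tractability frontier of Hylland--Zeckhauser models. arXiv:2610.35848, 2026.

\bibitem{VY25} V.~V. Vazirani and M.~Yannakakis.
Computational complexity of the Hylland--Zeckhauser mechanism for one-sided matching markets.
{\em SIAM J. Comput.}, 54(2):193--232, 2025. arXiv:2004.01348.

\end{thebibliography}

\end{document}
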